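\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bF}{\mathbf F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ii}{\mathrm i}

\title[Linear superpositions]{Nowhere density of linear superpositions with smooth inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $q_1,\ldots,q_r$ be maps from a domain in $\R^n$ to $\R^k$, where $k<n$,
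  and let $p_1,\ldots,p_r$ be functions on this domain.
  The linear superpositions $\sum_i p_i\cdot(\varphi_i\circ q_i)$ arise in the study of
  Hilbert's thirteenth problem. A basic question is whether smoothness of the
  inner functions $q_i$ prevents them from being dense.
  This was answered by Vitushkin and Henkin for $k=1$ and by Fridman for $k=2$.
  We answer it for every $k$: if the $q_i$ are of class $C^k$ and the $p_i$ are measurable,
  then some power of a linear form is not even a limit in measure of linear superpositions.
  The proof rests on a closedness theorem for sums of subspaces, obtained from
  Hartz's analysis of the irreducible representations of a $C^*$-algebra generated by projections.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a non-empty bounded open set, let $1\le k<n$, and fix
\emph{weights} $p_1,\ldots,p_r:\Omega\to\C$ and \emph{inner functions}
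$q_1,\ldots,q_r:\Omega\to\R^k$. A \emph{linear superposition} is a function
\begin{equation}\label{eqn:superposition}
  s(x)=\sum_{i=1}^r p_i(x)\,\varphi_i(q_i(x)),
\end{equation}
where the $\varphi_i:\R^k\to\C$ are arbitrary Borel functions.
By Kolmogorov's theorem \cite{Kol}, there are continuous inner functions, with $k=1$ and $p_i=1$,
for which every continuous function on a cube has this form.
Fridman \cite{Fri67} showed that they can be chosen to be Lipschitz.

Vitushkin studied linear superpositions in connection with the smooth version of Hilbert's
thirteenth problem. If one perturbs the constituents of a finite composition of smooth
functions of $k$ variables, the first variation has the form \eqref{eqn:superposition}.
This led to the problem of showing that, for smooth inner functions and continuous weights,
the linear superpositions omit an analytic function and, more strongly, are nowhere dense;
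see the surveys \cite{VH,Vit04}.

For $k=1$ and inner functions of class $C^1$, this was done by
Vitushkin and Henkin \cite{Vit64,Hen,VH}. Fridman \cite{Fri72} proved nowhere density
for $k=2$, $n=3$ and inner functions of class $C^2$.
Two easier facts hold in all dimensions. For inner functions of class $C^1$, some
continuous function has no representation with continuous $\varphi_i$
(see Kaufman \cite{Kau}), but this does not exclude density.
Moreover, if the weights and the inner functions have many derivatives compared with $r$,
then a count of jets produces a differential equation satisfied locally by all linear superpositions.
The difficulty thus lies in allowing rough weights, and smoothness independent of the number of terms.
To our knowledge, the problem has been open for all $k\ge3$, even for real analytic inner functions
and continuous weights.

We prove the following result for all $k$. Lebesgue measure is denoted by $|\cdot|$.

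\begin{thm}\label{thm:main}
  Let $q_1,\ldots,q_r\in C^k(\Omega,\R^k)$ and let $p_1,\ldots,p_r$ be measurable.
  Then there are a linear form $\ell$ on $\R^n$ and numbers $\varepsilon>0$ and $j_0$ such that
  \begin{equation*}
    \big|\{x\in\Omega: |e^{\ii j\ell(x)}-s(x)|>\tfrac12\}\big|\ge\varepsilon
  \end{equation*}
  for every integer $j\ge j_0$ and every linear superposition $s$.
\end{thm}

\begin{cor}\label{cor:main}
  In this situation, some power of $\ell$ is not a limit in measure of linear superpositions.
  The linear superpositions which lie in $C(\overline\Omega)$, or in $L^p(\Omega)$
  with $1\le p\le\infty$, form a nowhere dense subset of that space.
\end{cor}

For $k=1$ and $k=2$, the smoothness hypothesis is that of Vitushkin--Henkin and of Fridman,
respectively. We do not decide whether $C^1$ suffices when $k\ge2$.

The method comes from Hartz's proof that finite sums of Fock spaces are closed \cite[Section 5]{Har}.
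He observed that if every product involving all of the projections $P_1,\ldots,P_r$ is compact,
then each irreducible representation of the $C^*$-algebra they generate modulo the compact
operators annihilates one of them. Closedness of the sum of their ranges then follows from
closedness of the shorter sums. Earlier criteria, such as Svensson's \cite{Sve}, require all
products of two different projections to be compact. For closedness results in the case of linear
inner functions and constant weights, see Boman \cite{Bom}.

We apply Hartz's observation to the projections onto the spaces of functions
$p_i\cdot(\varphi\circ q_i)$. Their products are compact only along the fibres of a foliation.
His argument therefore leaves finitely many small eigenvalues on each fibre, and these can
accumulate at zero as the fibre varies. The main new step is to get rid of them by deleting part of
the domain, without destroying the closedness already obtained for other subfamilies.

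Section 2 reduces Theorem \ref{thm:main} to a closedness statement along a sequence of subsets of $\Omega$.
In Section 3, we construct the foliations and show that long paths spread out in their fibres.
Section 4 derives the compactness which we need, and shows that small sets can be deleted in a stable way.
The closedness statement is proved in Section 5.

\section{Linear superpositions and sums of subspaces}

We begin by normalizing the data. Adjoin the coordinates $x_{k+2},\ldots,x_n$ to each $q_i$.
On some non-empty open set, all the resulting maps have constant rank, which is at most $n-1$.
By the rank theorem, each of them factors locally through a $C^k$ submersion into $\R^{n-1}$
which has $x_{k+2},\ldots,x_n$ among its components. We replace $q_i$ by this submersion,
which can only enlarge the class of linear superpositions.
After shrinking, we obtain a non-empty open set $U\subset\Omega$ and a linear form $\ell$ such that
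$\ell(U)$ lies in an interval of length $2\pi$, and such that each $(q_i,\ell)$ is a $C^k$ diffeomorphism
on a neighbourhood of $\overline U$. The level sets of $q_i$ are called \emph{$i$-leaves}.

Every non-empty open subset of $U$ contains a set $X$ of positive measure on which each $p_i$
either vanishes identically or satisfies
\begin{equation}\label{eqn:weights}
  \beta^{-1}\le|p_i|\le\beta
\end{equation}
for some $\beta\ge1$. In the first case, we redefine $p_i=1$ on $X$, which again enlarges the class.
We fix such a set $X$. Its location will be specified in Section 4.
All sets are assumed to be measurable, and relations between sets or functions are understood up to null sets.
The letters $I,J,K$ denote subsets of $[r]=\{1,\ldots,r\}$, non-empty unless otherwise stated.

For $F\subset X$, let $E_i^F$ be the conditional expectation on $F$ given $q_i$.
Let $M_i(F)$ be the closed subspace of $L^2(F)$ consisting of the functions
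$p_i\cdot(\varphi\circ q_i)$. The orthogonal projection onto it is
\begin{equation}\label{eqn:projection}
  P_i^Ff=p_i\,\frac{E_i^F(\overline{p_i}f)}{E_i^F(|p_i|^2)}.
\end{equation}
We write
\begin{equation*}
  \M_I(F)=\bigoplus_{i\in I}M_i(F),\qquad
  S_I:\M_I(F)\to L^2(F),\quad u\mapsto\sum_{i\in I}u_i,\qquad G_I=S_I^*S_I.
\end{equation*}

\begin{exa}\label{exa:not_closed}
  The range of $S_I$ need not be closed. On $F=(0,1)^3$, take $q_1=(x,z)$, $q_2=(y,z)$, $p_1=1$ and $p_2=1+xyz$.
  The sum $M_1(F)+M_2(F)$ contains $xyz\,\psi(z)$ for bounded $\psi$, so its closure contains $xy$.
  However, the only representation of $xy$ has $\varphi_2=-\varphi_1=1/z$, which is not square integrable.
\end{exa}

We will therefore delete parts of $X$, and we will obtain closedness only in a limit.
Fix a free ultrafilter $\omega$ on $\mathbb N$. For a sequence $\bF=(F_\nu)$ of subsets of $X$,
let $L^2(\bF)$ be the ultraproduct of the Hilbert spaces $L^2(F_\nu)$, that is, the space of bounded
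sequences modulo those whose norms tend to zero along $\omega$.
The spaces $M_i(\bF)$ and $\M_I(\bF)$ are defined in the same way.
Bounded sequences of operators act on these spaces, compatibly with adjoints and with the continuous functional calculus.
We keep the symbols $P_i$, $S_I$ and $G_I$ for the resulting operators, and we let
$R_I(\bF)\subset\M_I(\bF)$ be the kernel of $S_I$.
We say that \emph{$I$ is closed on $\bF$} if $\sum_{i\in I}M_i(\bF)$ is closed in $L^2(\bF)$.
Equivalently, $S_I$ is bounded below on the orthogonal complement of $R_I(\bF)$.

Let $0<\eta\le\frac12$. A set $F'\subset F$ is an \emph{$\eta$-trimming} of $F$ if
\begin{equation*}
  E_i^F1_{F\setminus F'}\le\eta\quad\text{on }F'\text{ for all }i.
\end{equation*}
Thus every leaf either disappears or loses at most the fraction $\eta$ of its measure.
An $\eta_2$-trimming of an $\eta_1$-trimming is an $(\eta_1+\eta_2)$-trimming.
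For any $F'\subset F$, we denote the restriction map $\M_I(F)\to\M_I(F')$ by $\rho$,
and we extend functions on $F'$ by zero to $F$.

\begin{lem}\label{lem:transfer}
  Let $b=\sqrt2\,\beta^2$. If $F'$ is an $\eta$-trimming of $F$, then
  $\|\rho^*u-u\|\le b\sqrt\eta\,\|u\|$ for all $u\in\M_I(F')$.
\end{lem}

\begin{proof}
  Write $u_i=p_i\cdot(\varphi\circ q_i)$ on $F'$, where $\varphi=0$ on the leaves which have disappeared.
  The same formula defines $\widetilde u_i\in M_i(F)$. Each remaining leaf has at least half of its measure
  in $F'$ and at most the fraction $\eta$ in $F\setminus F'$. By \eqref{eqn:weights},
  $\|\widetilde u_i-u_i\|^2\le2\beta^4\eta\|u_i\|^2$.
  It remains to note that $(\rho^*u)_i=P_i^Fu_i$ is the point of $M_i(F)$ nearest to $u_i$.
\end{proof}

\begin{lem}\label{lem:stability}
  Let $Z$ be a bounded operator on $\M_I(\bF)$ and let $\gamma>0$. Suppose that
  \begin{equation}\label{eqn:semi_fredholm}
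    \gamma\|u\|\le\|S_Iu\|+\|Zu\|\quad\text{for all }u\in\M_I(\bF)\ominus R_I(\bF).
  \end{equation}
  If $\eta$ is sufficiently small, then for every sequence $\bF'$ of $\eta$-trimmings of the sets $F_\nu$,
  \begin{equation*}
    \tfrac{\gamma}{2}\|u\|\le\|S_Iu\|+\|Z\rho^*u\|\quad\text{for all }u\in\M_I(\bF')\ominus R_I(\bF').
  \end{equation*}
  In particular, closedness of $I$ is preserved by $\eta$-trimmings for small $\eta$.
\end{lem}

\begin{proof}
  Since $\rho$ maps $R_I(\bF)$ into $R_I(\bF')$, the vector $\rho^*u$ is orthogonal to $R_I(\bF)$.
  By Lemma \ref{lem:transfer},
  \begin{equation*}
    \|\rho^*u\|\ge(1-b\sqrt\eta)\|u\|\quad\text{and}\quad
    \|S_I\rho^*u\|\le\|S_Iu\|+b\sqrt{r\eta}\,\|u\|.
  \end{equation*}
  Now apply \eqref{eqn:semi_fredholm} to $\rho^*u$. The last assertion is the case $Z=0$.
\end{proof}

The next definition lists what is needed for the main theorem.

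\begin{defn}\label{defn:good}
  A sequence $\bF$ of subsets of $X$ is \emph{good} if the following conditions hold.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item $\inf_\nu|F_\nu|>0$.
    \item For each $\eta$ there is a constant $C$ such that for all $\nu$ and all $A\subset F_\nu$,
    some $\eta$-trimming $F'$ of $F_\nu$ is disjoint from $A$ and satisfies $|F_\nu\setminus F'|\le C|A|$.
    \item $[r]$ is closed on $\bF$.
  \end{enumerate}
\end{defn}

\begin{prop}\label{prop:reduction}
  If there is a good sequence, then the conclusion of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
  Let $\bF$ be good, and put $S=S_{[r]}$, $a=\inf|F_\nu|$ and $f_j=e^{\ii j\ell}$.
  As in \cite{Kau}, we use that the $f_j$ oscillate along the leaves.
  In the coordinates $(y,t)=(q_i,\ell)$, Lebesgue measure is $h\,dy\,dt$ with $h$ bounded, and
  \begin{equation*}
    \|P_i^Ff_j\|^2=\int\frac{\big|\int1_F\,\overline{p_i}\,e^{\ii jt}h\,dt\big|^2}{\int1_F|p_i|^2h\,dt}\,dy.
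  \end{equation*}
  Bessel's inequality gives $\sum_j\|P_i^Ff_j\|^2\le2\pi\,|q_i(U)|\sup h$ for every $F\subset X$.
  Since $S^*f=(P_if)_i$, it follows that $\|S^*f_j\|\to0$ in $\M_{[r]}(\bF)$ as $j\to\infty$.

  Let $\gamma>0$ be such that \eqref{eqn:semi_fredholm} holds with $Z=0$.
  Choose $\eta$ small enough for Lemma \ref{lem:stability}, and choose $\eta$ and $j_0$ so that
  \begin{equation}\label{eqn:choice}
    \big(\|S^*f_j\|+b\sqrt{r\eta|X|}\big)\,\frac{3\sqrt{|X|}}{\gamma}<\frac a4\quad\text{for }j\ge j_0.
  \end{equation}
  Let $C$ be as in (b) and set $\varepsilon=a/(4C)$.

  Suppose that $j\ge j_0$ and that $|f_j-s|\le\frac12$ outside a set of measure less than $\varepsilon$.
  Then there is a set $A\subset X$ with $|A|<2\varepsilon$ outside which, in addition, all terms of $s$ are bounded.
  By (b), there are $\eta$-trimmings $F_\nu'$ of $F_\nu$ which avoid $A$ and satisfy $|F'_\nu|\ge a/2$.
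  In $L^2(\bF')$, we have $\operatorname{Re}\langle s,f_j\rangle\ge a/4$ and $\|s\|\le\frac32\sqrt{|X|}$.
  Moreover, $s$ lies in the range of $S$, so Lemma \ref{lem:stability} shows that
  $s=Su$ with $\|u\|\le3\sqrt{|X|}/\gamma$. By Lemma \ref{lem:transfer},
  \begin{equation*}
    |\langle s,f_j\rangle|\le|\langle S\rho^*u,f_j\rangle_{L^2(\bF)}|+b\sqrt{r\eta|X|}\,\|u\|
    \le\big(\|S^*f_j\|+b\sqrt{r\eta|X|}\big)\|u\|,
  \end{equation*}
  which contradicts \eqref{eqn:choice}.
\end{proof}

\section{Paths along the leaves}

This is the only section in which more than one derivative of the inner functions is used.
The arguments are a version for finite smoothness of familiar ones about orbits of vector fields,
compare \cite{Sus,CNSW}.

Let $V_i$ be the vector field on $U$ with $dq_i(V_i)=0$ and $d\ell(V_i)=1$.
It is of class $C^{k-1}$ and takes values in $\R^{k+1}\times\{0\}$.
Its flow $g_i^t$ is a translation in the coordinates $(q_i,\ell)$, so $g_i^t(x)$ is of class $C^k$ in $(t,x)$.
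Let $\cB$ be the finite set of iterated brackets $[V_{j_1},[V_{j_2},\ldots,V_{j_l}]\ldots]$ of length $l\le k$.
A bracket of length $l$ is of class $C^{k-l}$.
Since rank is lower semicontinuous, there is a non-empty open set $U_1\subset U$ on which every subset of $\cB$
spans a distribution of constant rank. This rank is at most $k+1$.
Let $\Delta_I$ be the span of the brackets in $\cB$ whose indices all lie in $I$.

A \emph{word in $I$} is a finite sequence $w=(i_1,\ldots,i_N)$ of elements of $I$.
It is \emph{complete} if every element of $I$ occurs in it, and it is \emph{long}
if it is a concatenation of at least $m=(k+1)^2$ complete words.
A word $w$, a point $x_0$ and times $t\in\R^N$ determine a path with vertices $x_l=g_{i_l}^{t_l}(x_{l-1})$.
We only consider those $t$ for which the path, including the arcs between the vertices, lies in $U_1$.
They form an open set. The derivatives of the flows transport a covector $\xi_0$ at $x_0$ to covectors $\xi_l$ at $x_l$.
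If $W\in\cB$ has length less than $k$, then
\begin{equation}\label{eqn:bracket}
  \frac{\partial}{\partial t_1}\,\xi_1(W(x_1))=\xi_1([V_{i_1},W](x_1)).
\end{equation}

\begin{lem}\label{lem:covector}
  The distribution $\Delta_I$ is invariant under the flows $g_i$ for $i\in I$.
  Let $w$ be a concatenation of $k+1$ complete words in $I$, and let $\xi_0$ be a covector at $x_0$
  which does not annihilate $\Delta_I(x_0)$. Then the set of all $t$ such that
  \begin{equation}\label{eqn:annihilate}
    \xi_l(V_{i_l}(x_l))=0\quad\text{for all }l\ge1
  \end{equation}
  is a null set.
\end{lem}

\begin{proof}
  Call a set $\cS\subset\cB$ of rank $d$ \emph{tame} if its elements have length at most $\max(1,d-1)$.
  Given a tame set $\cS$ and an index $i$, we construct a tame set $\cS^i\supset\cS$.
  First adjoin $V_i$. Then, as long as the current rank $d$ satisfies $2\le d\le k$ and the current set
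  contains some $W$ for which $[V_i,W]$ is not in its span, adjoin $[V_i,W]$.
  This bracket has length at most $d$ and raises the rank to $d+1$, so the set remains a tame subset of $\cB$.

  The span of $\cS^i$ is invariant under $g_i$. This is clear if the rank is $1$ or $k+1$.
  In the other cases, the elements $W$ of $\cS^i$ have length less than $k$, and all $[V_i,W]$ lie in the span.
  By \eqref{eqn:bracket}, the values of a transported covector on a local basis of the span then satisfy a
  homogeneous linear differential equation, which gives invariance.

  For words in $I$, define $\cS_w$ recursively by $\cS_\emptyset=\emptyset$ and $\cS_{iw}=(\cS_w)^i$.
  The span of $\cS_w$ is contained in $\Delta_I$.
  Suppose that prefixing a complete word does not increase the rank.
  Then the span contains $V_i$ and is invariant under $g_i$ for every $i\in I$.
  By \eqref{eqn:bracket} and induction on the length, it contains all brackets with indices in $I$, so it equals $\Delta_I$.
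  The same conclusions hold if the rank is $k+1$.
  Hence $\Delta_I$ is invariant, and $\cS_w$ spans $\Delta_I$ whenever $w$ is a concatenation of $k+1$ complete words.

  It remains to show, for any word $w$, that if \eqref{eqn:annihilate} holds on a set of positive measure,
  then $\xi_0$ annihilates $\cS_w$ at $x_0$. We use induction on the length and write $w=iw'$.
  By Fubini's theorem and the inductive hypothesis, $\xi_1$ annihilates $V_i$ and $\cS_{w'}$ for all $t_1$
  in a set of positive measure. The derivative of a $C^1$ function vanishes almost everywhere on its zero set.
  Applying this finitely often with \eqref{eqn:bracket}, we find a value of $t_1$ for which $\xi_1$ annihilates $\cS_w$.
  Since the span of $\cS_w$ is invariant under $g_i$, so does $\xi_0$.
\end{proof}

\begin{lem}\label{lem:rank}
  Let $w$ be a long word in $I$ of length $N$, and let $x_0\in U_1$. For almost every $t$,
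  the derivative of $t\mapsto x_N$ has range $\Delta_I(x_N)$.
\end{lem}

\begin{proof}
  Let $T_l$ be the range of the derivative of $x_l$ with respect to $(t_1,\ldots,t_l)$. Then
  \begin{equation*}
    T_l=dg_{i_l}^{t_l}(T_{l-1})+\R V_{i_l}(x_l)\subset\Delta_I(x_l).
  \end{equation*}
  Cut $w$ into $k+1$ segments, each a concatenation of $k+1$ complete words.
  Fix the times preceding a segment, and suppose that $T_l\ne\Delta_I(x_l)$ at its beginning.
  Choose a covector which annihilates $T_l$ but not $\Delta_I(x_l)$.
  If the dimension of $T_l$ does not grow during the segment, then this covector satisfies \eqref{eqn:annihilate} along it.
  By Lemma \ref{lem:covector}, this happens only for a null set of times.
  Since $\Delta_I$ has rank at most $k+1$, Fubini's theorem finishes the proof.
\end{proof}

\begin{prop}\label{prop:fibrations}
  There are a non-empty open set $U_0\subset U_1$ and $C^1$ submersions $\pi_I$ from $U_0$ to Euclidean spaces,
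  with $\pi_{\{i\}}=q_i$, which have the following properties.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item If $J\subset I$, then $\pi_I$ is a function of $\pi_J$.
    \item Any two points of $U_0$ on the same $i$-leaf are joined by an arc of $g_i$ in $U_1$.
    \item Let $w$ be a long word in $I$, let $x_0\in U_0$, and let $B$ be a subset of surface measure zero of the
    level set of $\pi_I$ through $x_0$. Then the times $t$ for which all vertices lie in $U_0$ and $x_N\in B$ form a null set.
  \end{enumerate}
\end{prop}

\begin{proof}
  Fix $z_0\in U_1$ and a long word $w$ in $I$, and write $g_w^t(z)$ for the end point of the path starting at $z$.
  By Lemma \ref{lem:rank}, there is $t^0$ such that the derivative of $t\mapsto g_w^t(z_0)$ at $t^0$ has range $\Delta_I$.
  Near $(t^0,z_0)$, consider the $C^1$ map
  \begin{equation*}
    \Psi(t,z)=(g_w^{t^0})^{-1}(g_w^t(z)).
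  \end{equation*}
  We have $\Psi(t^0,z)=z$. The $t$-derivatives of $\Psi$ lie in $\Delta_I$, and they span it at $(t^0,z_0)$.
  Restrict $t$ to a suitable affine subspace through $t^0$ whose dimension is the rank of $\Delta_I$,
  and restrict $z$ to an affine subspace through $z_0$ complementary to $\Delta_I(z_0)$.
  Then $\Psi$ becomes a local diffeomorphism. The $z$-component $\pi_I$ of its inverse is a submersion
  near $z_0$ with $\ker d\pi_I=\Delta_I$. For $I=\{i\}$, we use $q_i$ instead.

  Inside the common domain of these maps, choose for each $J$ a neighbourhood of $z_0$ in $U_1$
  in which the level sets of $\pi_J$ are connected, and let $U_0$ be the intersection of these neighbourhoods.
  Then (b) holds, and (a) follows from $\Delta_J\subset\Delta_I$.
  In the situation of (c), $t\mapsto x_N$ is a $C^1$ map into the level set of $\pi_I$.
  It is a submersion almost everywhere by Lemma \ref{lem:rank}, so preimages of null sets are null.
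\end{proof}

\section{Thick sets}

From now on, we take $X\subset U_0$. For $F\subset X$, let $E_I^F$ be the conditional expectation on $F$ given $\pi_I$,
and let $\mu_{I,x}^F$ be the corresponding conditional probability measure at $x$.
An \emph{$I$-fibre} $Y$ is the intersection of $F$ with a level set of $\pi_I$, equipped with this measure.
By the coarea formula, the measure is equivalent to surface measure on almost every $Y$.
The space $L^2(F)$ is the direct integral of the spaces $L^2(Y)$.
An operator which commutes with multiplication by bounded functions of $\pi_I$ acts fibrewise; we call it \emph{decomposable}.
This applies to $E_i^F$ and $P_i^F$ for $i\in I$.

For a word $w=(i_1,\ldots,i_N)$, put $E_w^F=E_{i_1}^F\cdots E_{i_N}^F$, and define $P_w^F$ likewise.
We have $E^F_wf(x)=\int f\,d\tau^F_{w,x}$, where $\tau_{w,x}^F$ is the distribution of the end point of a random path
which starts at $x$ and has its vertices in $F$. The times of this path have an absolutely continuous joint distribution.
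Hence Proposition \ref{prop:fibrations} shows that if $w$ is a long word in $I$, then
$\tau_{w,x}^X$ is absolutely continuous with respect to $\mu_{I,x}^X$ for almost every $x\in X$. Equivalently, the total mass
\begin{equation}\label{eqn:egorov}
  \big\|(\tau_{w,x}^X-L\mu_{I,x}^X)_+\big\|
\end{equation}
tends to zero as $L\to\infty$. There are only countably many pairs $(I,w)$.
By Egorov's theorem, we can fix $X_0\subset X$ with $|X_0|\ge|X|/2$ on which each of these limits is uniform in $x$.

\begin{defn}
  Let $c>0$. A set $F\subset X_0$ is \emph{$c$-thick} if $E_i^X1_F\ge c$ on $F$ for all $i$.
  A sequence $\bF$ is \emph{thick} if $\inf|F_\nu|>0$ and all $F_\nu$ are $c$-thick for the same $c$.
\end{defn}

Every trimming of a $c$-thick set is $(c/2)$-thick.

\begin{lem}\label{lem:thick_exists}
  There is a thick sequence.
\end{lem}

\begin{proof}
  Let $c=1/(4r)$. Starting from $X_0$, run through $i=1,\ldots,r$ cyclically, infinitely often,
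  and at each step delete $\{E_i^X1_F<c\}$ from the current set $F$.
  A given $i$-leaf is deleted at most once, and this costs less than the fraction $c$ of its measure in $X$.
  So the total loss is at most $rc|X|=|X|/4$. The remaining set is $c$-thick by monotone convergence.
  Take the constant sequence.
\end{proof}

\begin{lem}\label{lem:kernel}
  Let $w$ be a long word in $I$, and let $c,\delta>0$. There is $L$ such that for every $c$-thick set $F$
  and almost every $I$-fibre $Y$, the operator $E_w^F$ on $L^2(Y)$ has an integral kernel $h'+h''$, where
  $0\le h'\le L$, $h''\ge0$, and the operator with kernel $h''$ has norm at most $\delta$.
\end{lem}

\begin{proof}
  Let $N$ be the length of $w$. For $x\in F$, thickness gives $\mu_{i,x}^F\le c^{-1}\mu_{i,x}^X|_F$, and hence
  $\tau_{w,x}^F\le c^{-N}\tau_{w,x}^X|_F$. Also, $\mu_{I,x}^X|_F\le\mu_{I,x}^F$.
  Thus $E_w^F$ has a kernel $h$ on $Y$. By the uniform convergence of \eqref{eqn:egorov}, there is $L$, independent of $F$,
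  such that $h''=(h-L)_+$ has row integrals at most $\delta^2$.
  Its column integrals are at most $1$, because $E_w^F$ preserves integrals. Schur's test gives the norm estimate.
\end{proof}

\begin{cor}\label{cor:compact}
  Let $v$ be a complete word in $I$, and let $c,\delta>0$. There is $N$ such that for every $c$-thick set $F$,
  the operator $P_v^F$ is compact on almost every $I$-fibre, with at most $N$ singular values larger than $\delta$.
\end{cor}

\begin{proof}
  We have $(P_v^*P_v)^m=P_w$ for a long word $w$. By \eqref{eqn:weights} and \eqref{eqn:projection},
  the kernel of $P_w$ is dominated by a fixed multiple of the kernel of $E_w$.
  By Lemma \ref{lem:kernel}, $P_w$ is on each fibre the sum of an operator of arbitrarily small norm and an operator whose
  Hilbert--Schmidt norm is bounded independently of $F$ and of the fibre.
  This gives the assertion for $P_w$, and hence for $P_v$.
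\end{proof}

Compactness of such products is known for smooth foliations under a homogeneity condition \cite{Yun}.
Here it is important that the estimate is uniform over all $c$-thick sets.
We need one more consequence of Lemma \ref{lem:kernel}.

\begin{lem}\label{lem:positive_part}
  Let $I=J\cup K$, and let $c,\kappa>0$. There is $L\ge1$ such that for every $c$-thick set $F$ and every
  non-negative $f\in L^2(F)$ which is a function of $\pi_J$,
  \begin{equation*}
    \|(E_K^Ff-LE_I^Ff)_+\|_2\le\kappa\|f\|_2.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $g\in L^2(F)$ be a non-negative function of $\pi_K$, and let $v$ list the elements of $K$ followed by those of $J$.
  We first work on a single $I$-fibre, where $\langle f,g\rangle=\langle E_vf,g\rangle$.
  If $\|f\|_2=1$, then Jensen's inequality and Lemma \ref{lem:kernel} yield
  \begin{equation*}
    \|E_vf\|_2^{2m}\le\langle(E_v^*E_v)^mf,f\rangle\le L'\|f\|_1^2+\tfrac12\kappa^{2m}
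  \end{equation*}
  with a uniform constant $L'$. Thus there is a uniform $\theta\in(0,1]$ such that $\|f\|_1\le\theta\|f\|_2$ implies
  $\|E_vf\|_2\le\kappa\|f\|_2$. We may assume that the same holds for $g$ and $E_v^*$.
  If neither $f$ nor $g$ satisfies this condition, then $\langle f,g\rangle\le\theta^{-2}\|f\|_1\|g\|_1$.
  With $L=\theta^{-2}$, we obtain in all cases
  \begin{equation*}
    \langle f,g\rangle\le L\|f\|_1\|g\|_1+\kappa\|f\|_2\|g\|_2.
  \end{equation*}
  Integration over the fibres gives $\langle E_Kf-LE_If,g\rangle\le\kappa\|f\|_2\|g\|_2$ in $L^2(F)$.
  Now take $g=(E_Kf-LE_If)_+$.
\end{proof}

Deleting a set may force us to delete the leaves which meet it heavily, then further leaves, and so on.
We next show that this process stays under control.
Given $F$, $\eta$ and $A\subset F$, put $A_0=A$ and
\begin{equation*}
  A_{l+1}=A_l\cup\bigcup_K\{E_K^F1_{A_l}>\eta\},\qquad A^*=\bigcup_lA_l.
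\end{equation*}
Then $A^*$ is the smallest set $B\supset A$ such that
\begin{equation}\label{eqn:hull}
  E_K^F1_B\le\eta\quad\text{on }F\setminus B\text{ for all }K.
\end{equation}
We call it the \emph{$\eta$-hull} of $A$ in $F$. It increases with $A$, and $F\setminus A^*$ is an $\eta$-trimming of $F$.

\begin{prop}\label{prop:hull}
  Let $c>0$ and $0<\eta\le\frac12$. There is a constant $C(c,\eta)$ such that $|A^*|\le C(c,\eta)|A|$
  whenever $F$ is $c$-thick and $A\subset F$.
\end{prop}

\begin{proof}
  Let $\eta'=4^{-r}\eta$ and $c_0=1$. For $d=1,\ldots,r$ in turn, put $\kappa_d=2^{-r-2}\eta'c_{d-1}$,
  choose $L_d\ge1$ as in Lemma \ref{lem:positive_part} for $\kappa_d$ and all pairs $(J,K)$, and put $c_d=\kappa_d/L_d$.
  The sequence $(c_d)$ is decreasing.

  We allow $J=\emptyset$ and let $\pi_\emptyset$ be the identity. A \emph{term of type $J$} is a non-negative
  $f\in L^2(F)$ which is a function of $\pi_J$. Its \emph{cost} is $c_{|J|}\|f\|_2$.
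  For each $K\not\subset J$, we assign one or two \emph{children} to $f$.
  If $J\subset K$, the child is $E_Kf/\eta'$, of type $K$.
  Otherwise, with $d=|J\cup K|$, the children are
  \begin{equation*}
    L_dE_{J\cup K}f/\eta'\ \text{ of type }J\cup K\qquad\text{and}\qquad
    (E_Kf-L_dE_{J\cup K}f)_+/\eta'\ \text{ of type }K.
  \end{equation*}
  In both cases, the types of the children contain $K$, and their sum is at least $E_Kf/\eta'$.
  Since $|J|<|J\cup K|$, our choice of constants ensures that each child costs at most $2^{-r-2}$ times as much as $f$.
  There are at most $2^{r+1}$ children, so together they cost at most half as much as $f$.

  Start with the term $1_A$ of type $\emptyset$, form all its descendants, and let $h_J$ be the sum of all terms of type $J$.
  Then $\sum_J\|h_J\|_2\le2|A|^{1/2}/c_r$, and
  \begin{equation*}
    E_Kh_J\le\eta'\sum_{J'\supset K}h_{J'}\quad\text{if }K\not\subset J.
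  \end{equation*}
  The set $B=\bigcup_J\{h_J\ge1\}$ contains $A$ and has measure at most $4|A|/c_r^2$.
  It suffices to check \eqref{eqn:hull}. If $J\supset K$, then $\{h_J\ge1\}$ is a union of $K$-fibres, so it contributes nothing
  to $E_K1_B$ outside $B$. Each of the other sets contributes at most $E_Kh_J\le2^r\eta'$ there.
  The total is at most $4^r\eta'=\eta$.
\end{proof}

In particular, every thick sequence satisfies conditions (a) and (b) of Definition \ref{defn:good}.

\section{Closedness of the sum}

It remains to find a thick sequence on which $[r]$ is closed. We argue by induction over the subsets of $[r]$.
Until Theorem \ref{thm:closed}, we assume that $|I|\ge2$ and that $\bF$ is a thick sequence on which
every proper subset of $I$ is closed.

Let $\fA$ be the unital $C^*$-algebra on $L^2(\bF)$ generated by the projections $P_i$ for $i\in I$.
The closed linear span $\fJ$ of the operators $P_v$, where $v$ is a complete word in $I$, is an ideal in $\fA$.
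The following lemma and its proof are due to Hartz \cite[Proposition 5.1]{Har}.

\begin{lem}\label{lem:hartz}
  If $\sigma$ is an irreducible representation of $\fA$ which vanishes on $\fJ$, then $\sigma(P_j)=0$ for some $j\in I$.
\end{lem}

\begin{proof}
  Suppose not. By irreducibility, for each $i\in I$ and each vector $\zeta\ne0$ there is $a_i\in\fA$ with $\sigma(P_ia_i)\zeta\ne0$.
  Using this once for every $i\in I$, we obtain a product of elements $P_ia_i$ which $\sigma$ does not annihilate.
  But this product belongs to $\fJ$.
\end{proof}

As in \cite{Har}, this lets us pass from the shorter sums to the full sum, up to a compact error.

\begin{prop}\label{prop:semi_fredholm}
  There are $\gamma>0$, $N\ge1$ and decomposable orthogonal projections $Z_\nu$ on $\M_I(F_\nu)$, of rank at most $N$
  on almost every $I$-fibre, such that \eqref{eqn:semi_fredholm} holds for $Z=(Z_\nu)$.
\end{prop}

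\begin{proof}
  We work with $I\times I$ matrices over $\fA$, acting on $L^2(\bF)^I$. For $J\subset I$, let $\Pi_J$ be the
  diagonal matrix with entries $P_i$ for $i\in J$ and $0$ otherwise. It is the projection onto $\M_J(\bF)$.
  We identify $G_J$ with the matrix which has entries $P_iP_{i'}$ for $i,i'\in J$ and $0$ otherwise.

  By hypothesis, there is $\gamma_0\in(0,1]$ such that the spectrum of $G_J$ does not meet $(0,\gamma_0)$ if $J\ne I$.
  For such $J$, the projection onto $R_J(\bF)$ is
  \begin{equation*}
    \Theta_J=\Pi_J-\chi_{(0,\infty)}(G_J).
  \end{equation*}
  It is a matrix over $\fA$, since $\chi_{(0,\infty)}$ is continuous on the spectrum,
  and it satisfies $G_J+\Theta_J\ge\gamma_0\Pi_J$. Consider
  \begin{equation*}
    T=G_I+\sum_{j\in I}\Theta_{I\setminus\{j\}}-\gamma_0\Pi_I.
  \end{equation*}
  Let $\sigma$ and $j$ be as in Lemma \ref{lem:hartz}, and apply $\sigma$ entrywise.
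  Then $\sigma(G_I)=\sigma(G_{I\setminus\{j\}})$ and $\sigma(\Pi_I)=\sigma(\Pi_{I\setminus\{j\}})$, so $\sigma(T)\ge0$.
  The irreducible representations of $\fA/\fJ$ separate points, so the negative part $T_-$ has entries in $\fJ$.
  Choose a matrix $B$ whose entries are finite linear combinations of operators $P_v$ with $v$ complete, such that
  $\|T_--B\|\le\gamma_0/4$.

  If $u\in\M_I(\bF)\ominus R_I(\bF)$, then $\Theta_Ju=0$ for all proper subsets $J$ of $I$. Therefore,
  \begin{equation*}
    \gamma_0\|u\|^2\le\|S_Iu\|^2+\langle T_-u,u\rangle
    \le\|S_Iu\|^2+|\langle Bu,u\rangle|+\tfrac{\gamma_0}{4}\|u\|^2.
  \end{equation*}
  Let $B_\nu$ be given by the same expression as $B$ in the projections $P_i^{F_\nu}$, compressed to $\M_I(F_\nu)$.
  Let $Z_\nu$ be the spectral projection of $|B_\nu|$ for the interval $(\gamma_0/4,\infty)$.
  It is decomposable, and by Corollary \ref{cor:compact}, its rank on the fibres is bounded independently of $\nu$.
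  We have $|\langle Bu,u\rangle|\le\frac{\gamma_0}{4}\|u\|^2+\|B\|\,\|Zu\|\,\|u\|$. It follows that
  \begin{equation*}
    \tfrac{\gamma_0}{2}\|u\|\le\sqrt r\,\|S_Iu\|+\|B\|\,\|Zu\|. \qedhere
  \end{equation*}
\end{proof}

In Example \ref{exa:not_closed}, the error term is removed by deleting the fibres near $z=0$.
In general, deleting some fibres forces deletions inside the others, and these can create new small eigenvalues.
We deal with this by an energy argument of the kind used for Szemer\'edi's regularity lemma \cite{Sze}.
Roughly speaking, we first make all inexpensive deletions which create almost exact relations.
After that, the eigenvalues on most fibres are insensitive to further small deletions.

\begin{prop}\label{prop:step}
  For every $\eta\in(0,\frac12]$, there is a thick sequence $\bF'$ of $\eta$-trimmings of the sets $F_\nu$ on which $I$ is closed.
\end{prop}

\begin{proof}
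  Let $\gamma$, $N$ and $Z_\nu$ be as in Proposition \ref{prop:semi_fredholm}.
  We may assume that $\eta$ is small enough for Lemma \ref{lem:stability}.
  Let the $F_\nu$ be $c$-thick, and let $a=\inf|F_\nu|$. We fix the constants
  \begin{align*}
    C_1&=C(c,\eta/2), & \Lambda&=4C_1N|X|/a, & \theta&=\gamma^2/16,\\
    \eta_2&=\min\Big(\frac\eta2,\frac{\theta}{2\Lambda}\Big), & C_2&=C(c/2,\eta_2), &
    \delta&=\min\Big(\frac{N|X|}{3},\frac{\theta a}{24C_2}\Big).
  \end{align*}
  While $\nu$ is fixed, we write $F=F_\nu$.

  We first define the energy. For $H\subset F$ and $\lambda>0$, let $G^H$ be the operator $G_I$ on $\M_I(H)$, and put
  \begin{equation*}
    Q(H,\lambda)=\rho^*\,G^H(\lambda+G^H)^{-1}\rho,
  \end{equation*}
  where $\rho:\M_I(F)\to\M_I(H)$ is the restriction map. By the spectral theorem,
  \begin{equation*}
    \langle Q(H,\lambda)u,u\rangle=\min_{v\in\M_I(H)}\big(\|\rho u-v\|^2+\lambda^{-1}\|S_Iv\|^2\big).
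  \end{equation*}
  Hence $0\le Q(H,\lambda)\le1$, and $Q(H,\lambda)$ increases with $H$ and decreases with $\lambda$.
  This operator is decomposable, and its action on an $I$-fibre $Y$ depends only on $H\cap Y$.
  Let $e(H,\lambda)$ be the function on $F$ whose value on $Y$ is the trace of $Z_\nu Q(H,\lambda)Z_\nu$ on that fibre.
  It takes values in $[0,N]$ and has the same monotonicity properties. Define
  \begin{equation*}
    \mathcal E_\nu(\lambda)=\inf_{A\subset F}\Big(\int_Fe(F\setminus A^*,\lambda)\,dx+\Lambda|A|\Big),
  \end{equation*}
  where $A^*$ is the $(\eta/2)$-hull of $A$ in $F$. Then $0\le\mathcal E_\nu(\lambda)\le N|X|$.

  The function $\mathcal E(\lambda)=\lim_\omega\mathcal E_\nu(\lambda)$ is bounded and decreasing.
  Fix $\lambda>0$ such that $\mathcal E(\lambda)>\sup\mathcal E-\delta$.
  Let $\lambda_\nu=\lambda/j$, where $j$ is the largest integer with $1\le j\le\nu$ and
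  $\mathcal E_\nu(\lambda/j)\le\mathcal E_\nu(\lambda)+2\delta$.
  Each fixed $j$ satisfies these conditions for a set of indices $\nu$ in $\omega$, so $\lambda_\nu\to0$ along $\omega$.
  For each $\nu$, choose $A\subset F$ such that $H=F\setminus A^*$ satisfies
  \begin{equation}\label{eqn:near_minimal}
    \int_Fe(H,\lambda_\nu)\,dx+\Lambda|A|\le\mathcal E_\nu(\lambda)+3\delta.
  \end{equation}
  The right-hand side is at most $2N|X|$. Proposition \ref{prop:hull} gives $|A^*|\le a/2$, so $|H|\ge a/2$.
  The set $H$ is $(c/2)$-thick.

  Call a union $D\subset F$ of $I$-fibres \emph{unstable} if there is $H'\subset H$ such that
  \begin{equation}\label{eqn:unstable}
    E_I^F1_{H\setminus H'}\le\eta_2\quad\text{and}\quad e(H',\lambda)\le e(H,\lambda_\nu)-\theta\qquad\text{on }D.
  \end{equation}
  Both conditions are fibrewise, so countable unions of unstable sets are unstable.
  Hence there is a largest unstable set $D$, up to null sets. Choose $H'$ as in \eqref{eqn:unstable}, with $H'=H$ outside $D$,
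  and put $A'=A\cup(H\setminus H')$. Then $|A'|\le|A|+\eta_2|D|$ and $F\setminus(A')^*\subset H'$.
  Outside $D$, we have $e(H',\lambda)=e(H,\lambda)\le e(H,\lambda_\nu)$. Using $A'$ as a competitor, we obtain from
  \eqref{eqn:near_minimal} and \eqref{eqn:unstable} that
  \begin{equation*}
    \mathcal E_\nu(\lambda)\le\int_Fe(H',\lambda)\,dx+\Lambda|A'|
    \le\mathcal E_\nu(\lambda)+3\delta-\theta|D|+\Lambda\eta_2|D|.
  \end{equation*}
  Since $\Lambda\eta_2\le\theta/2$, this shows that $|D|\le6\delta/\theta\le a/(4C_2)$.

  Let $F'=F'_\nu$ be obtained from $H$ by deleting the $\eta_2$-hull of $D\cap H$ in $H$.
  It is an $\eta$-trimming of $F$, and $|F'|\ge a/4$ by Proposition \ref{prop:hull}. Thus $\bF'$ is thick.
  Consider the $I$-fibres which meet $F'$ in a set of positive conditional measure.
  They lie outside $D$. By \eqref{eqn:hull} with $K=I$, we have
  $E_I^F1_{H\setminus F'}\le E_I^H1_{H\setminus F'}\le\eta_2$ on them.
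  The maximality of $D$ therefore implies that on almost all of these fibres,
  \begin{equation*}
    e(F',\lambda)>e(H,\lambda_\nu)-\theta\ge e(F',\lambda_\nu)-\theta.
  \end{equation*}
  On the other fibres, $e(F',\cdot)$ vanishes. Put
  \begin{equation*}
    \psi_\nu(t)=\frac{t}{\lambda_\nu+t}-\frac{t}{\lambda+t}\ge0,\qquad\psi(t)=\frac{\lambda}{\lambda+t}.
  \end{equation*}
  We have shown that the positive operator $Z_\nu\rho^*\psi_\nu(G^{F'})\rho Z_\nu$ has trace at most $\theta$ on almost every fibre.
  Consequently,
  \begin{equation}\label{eqn:small}
    \|Z_\nu\rho^*\psi_\nu(G^{F'})^{1/2}\|\le\sqrt\theta=\gamma/4.
  \end{equation}

  Finally, we pass to the ultraproduct, and write $G=G_I$ on $\M_I(\bF')$.
  Along $\omega$, the functions $t\,\psi_\nu(t)^{1/2}$ converge to $t\,\psi(t)^{1/2}$ uniformly on $[0,r]$.
  So \eqref{eqn:small} gives $\|Z\rho^*\psi(G)^{1/2}v\|\le\frac\gamma4\|v\|$ for $v$ in the range of $G$,
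  and by continuity for all $v\perp R_I(\bF')$.
  Given $u\perp R_I(\bF')$, we take $v=(1+G/\lambda)^{1/2}u$ and obtain
  \begin{equation*}
    \|Z\rho^*u\|\le\tfrac\gamma4\big(\|u\|+\lambda^{-1/2}\|S_Iu\|\big).
  \end{equation*}
  Combined with Lemma \ref{lem:stability}, this yields
  $\frac\gamma4\|u\|\le(1+\frac\gamma4\lambda^{-1/2})\|S_Iu\|$. Hence $I$ is closed on $\bF'$.
\end{proof}

The induction can now be completed.

\begin{thm}\label{thm:closed}
  There is a thick sequence $\bF$ such that $\sum_{i\in I}M_i(\bF)$ is closed for every $I\subset[r]$.
\end{thm}

\begin{proof}
  Start with the sequence from Lemma \ref{lem:thick_exists}. Sets with one element are closed on any sequence.
  Treat the other subsets one at a time, in order of increasing cardinality, by means of Proposition \ref{prop:step}.
  At each step, choose $\eta$ so small that the subsets already treated remain closed.
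  This is possible by Lemma \ref{lem:stability}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
  By Proposition \ref{prop:hull}, the sequence in Theorem \ref{thm:closed} is good.
  Theorem \ref{thm:main} therefore follows from Proposition \ref{prop:reduction}.

  The limits in measure of linear superpositions form a linear space which is closed under uniform convergence.
  If it contained every power of $\ell$, then it would contain every $e^{\ii j\ell}$, contrary to Theorem \ref{thm:main}.
  Convergence in $C(\overline\Omega)$ or in $L^p(\Omega)$ implies convergence in measure,
  and a linear subspace of a normed space which is not dense is nowhere dense.
\end{proof}

\begin{rem*}
  Sections 2, 4 and 5 use only that the $q_i$ are of class $C^1$, together with the conclusions of
  Proposition \ref{prop:fibrations}. Theorem \ref{thm:main} thus also holds for all inner functions of class $C^1$ which
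  satisfy that proposition. The proof gives no effective bounds for $\varepsilon$ and $j_0$.
\end{rem*}

\end{document}
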